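\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Reflectable walks that jump over the boundary:\\ a finite orbit does not imply D-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For quadrant walks with unit steps, the generating function is D-finite exactly when a certain group is finite. For longer steps the group is replaced by an orbit, and it has been natural to expect the same criterion. We show that it fails. The unweighted model with steps $(\pm1,\pm1)$, $(\pm2,0)$, $(0,\pm2)$ has an orbit of size $24$, but neither its excursions nor its walks ending anywhere have a D-finite series, and its complete generating function is not even differentially algebraic. We also classify the models that are symmetric across both axes and have steps in $\{-2,\dots,2\}^2$, for arbitrary symmetric weights: the D-finite ones are exactly the Hadamard models. The same holds for two families with steps of any length. The obstruction is a constant measuring diffraction at the corner, which forces every power of the logarithm into the singular expansion.
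\end{abstract}

\section{Introduction}
When a lattice walk model can be solved, the reason is usually a finite symmetry. The reflection principle is the oldest instance, and the group of a quadrant walk is its modern form. We study what symmetry still achieves when a step is long enough to jump over the axes. A finite symmetry then no longer suffices. In the classes that we treat, a model is solvable only if it splits into two one-dimensional problems.

\subsection{Reflectable walks}
A model is a finite set of steps $s\in\Z^2$ with weights $w_s>0$. Its inventory is $S(x,y)=\sum_s w_sx^{s_1}y^{s_2}$. Let $Q(x,y;t)$ count, with weights, the walks that start at the origin and visit only points of $\Z_{\ge0}^2$. Here $t$ marks the length and $x,y$ mark the endpoint. The model is \emph{reflectable} if its weights are invariant under reflection across each axis. Equivalently,
\[
S(x,y)=\sum_{a,b\ge0}w_{ab}\,c_a(x)c_b(y),\qquad c_a(x)=\tfrac12(x^a+x^{-a}),\quad w_{ab}\ge0 .
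\]

For unit steps, the reflection principle~\cite{GZ} writes $Q(\alpha,\beta;t)$ as the diagonal of a rational function. In particular this series is D-finite: it satisfies a linear differential equation with polynomial coefficients. Melczer and Mishna~\cite{MM} used the diagonal to obtain asymptotics in any dimension, and Mishna and Simon~\cite{MS} did so for every central weighting, that is, for all positive $\alpha,\beta$. Their method has two inputs: the symmetry, and the fact that no step crosses a wall without landing on it. We keep the first and drop the second.

\subsection{Orbits and Hadamard models}
A quadrant model with unit steps is D-finite if and only if its group is finite; see~\cite{BMM,KR,BRS,DER} and the references there. Bostan, Bousquet-M\'elou and Melczer~\cite{BBM} extended the group to arbitrary steps as follows. Call two pairs of algebraic functions of $x,y$ adjacent if they share a coordinate and give the same value of $S$. The \emph{orbit} is the set of pairs connected to $(x,y)$.

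They examined the $13\,110$ models with steps in $\{-2,-1,0,1\}^2$ and some coordinate equal to $-2$. Of the $240$ with a finite orbit, they proved $231$ D-finite and conjectured that the other $9$ are. They proved all but $16$ of the remaining models non-D-finite. This strongly suggests that a finite orbit characterizes D-finiteness in the plane.

A model is \emph{Hadamard} if $S=U(x)+V(x)T(y)$ for Laurent polynomials $U,V,T$, possibly after exchanging $x$ and $y$. Hadamard models are D-finite~\cite{BBM}. Every reflectable model with unit steps is Hadamard.

\subsection{Main results and organization of the paper}

\begin{thm}\label{main}
Consider a reflectable model satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] All steps lie in $\{-2,\dots,2\}^2$.
\item[(b)] We have $w_{ab}=w_{ba}$ for all $a,b\geq 0$, and the matrix $(w_{ab})_{a,b\ge1}$ is positive semidefinite.
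\item[(c)] The steps generate $\Z^2$, and every step off the axes is one of $(\pm1,\pm1)$.
\end{enumerate}
If the model is Hadamard, then $Q(x,y;t)$ is D-finite. If it is not, then $Q(\alpha,\beta;t)$ fails to be D-finite for every $(\alpha,\beta)\in[0,1]^2$.
\end{thm}

The cases $(0,0)$ and $(1,1)$ count excursions and walks ending anywhere. Parts (b) and (c) allow steps of any length. All three parts follow from a criterion valid for every reflectable model, Theorem~\ref{criterion}.

\begin{thm}\label{king}
The unweighted model with the eight steps $(\pm1,\pm1)$, $(\pm2,0)$, $(0,\pm2)$ has a finite orbit, of size $24$. Neither $Q(0,0;t)$ nor $Q(1,1;t)$ is D-finite. Moreover, $Q(x,0;t)$ satisfies no nontrivial algebraic differential equation in $x$ over $\C(x,t)$.
\end{thm}

We prove Theorem~\ref{main} in Section~\ref{sec2} and Theorem~\ref{king} in Section~\ref{sec3}.

\begin{example}[Steps of length at most two]
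In case (a), the model is Hadamard exactly when the rows $a=1,2$, or the columns $b=1,2$, of $(w_{ab})$ are linearly dependent. This fails for $132$ of the $256$ unweighted reflectable subsets of $\{-2,\dots,2\}^2\setminus\{(0,0)\}$. One of them is the set of eight moves of the chess knight. So the number of knight walks from the corner of a quarter-infinite board satisfies no linear recurrence with polynomial coefficients.
\end{example}

\subsection{Comparison to earlier results}
To our knowledge, no planar model with a finite orbit was known to be non-D-finite. Such a failure has been suspected for unit steps in dimension three~\cite{BBKM}.

The standard methods do not reach Theorem~\ref{king}. The approaches of~\cite{KR,DHRS} need an infinite group. Those of~\cite{BRS,BBM} need an irrational critical exponent. A reflectable walk has zero drift and uncorrelated coordinates, so its excursion exponent is $3$ by~\cite{DW}. Our obstruction lies beyond the leading term.

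We borrow several ideas. Logarithmic terms in quadrant asymptotics were found, for certain unit-step models, by Elvey Price, Nessmann and Raschel~\cite{ENR}. Section~\ref{sec2} follows the pattern of threshold expansions for Schr\"odinger resolvents~\cite{JN}. Its product waves recall the compensation approach~\cite{AWZ}, and their defect is analogous to diffraction in non-integrable three-body scattering~\cite{Lam}. Section~\ref{sec3} uses analytic continuation along the kernel curve, as in~\cite{FIM,KR}. It ends with an elementary instance of Cassidy's theorem on differential algebraic groups~\cite{Cas}.

\section{Proof of Theorem~\ref{main}}\label{sec2}
The Hadamard case is known~\cite{BBM}, and the argument is short. Let $C_1(x,v;t)$ count half-line walks with inventory $U+vV$. Let $C_2(y;v)$ count half-line walks with inventory $T$, with $v$ marking the length. Both series are algebraic~\cite{BF}. Their Hadamard product in $v$, evaluated at $v=1$, is $Q$, which is therefore D-finite~\cite{Lip}.

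For the converse we proceed as follows.
\begin{enumerate}\setlength\itemsep{-.2em}
\item Express $Q(\alpha,\beta;t)$ through a resolvent.
\item Construct waves that are eigenfunctions up to an error localized at the corner.
\item Use them to compute the resolvent near the edge of the spectrum.
\item Show that all powers of the logarithm occur when a constant $\kappa$ is nonzero.
\item Prove that $\kappa\ne0$ for non-Hadamard models in cases (a), (b) and (c).
\end{enumerate}
The first four steps apply to any reflectable model that moves in both directions.

\subsection{An operator expression}
Rescale $t$ so that $S(1,1)=1$. Divide the first coordinates of the steps by their greatest common divisor, and likewise the second coordinates. This preserves the hypotheses and the conclusion. Let $m$ and $n$ be the largest horizontal and vertical step lengths.

The lattice $\Lambda$ generated by the steps contains $(2s_1,0)$ and $(0,2s_2)$ for each step $s$, so it contains $2\Z^2$. Hence $\Lambda$ is either $\Z^2$ or $\{j:j_1+j_2\text{ even}\}$. We call the latter the \emph{even case}.

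Shift the walk by $(1,1)$ and put $\Omega=\{j\in\Lambda:j_1,j_2\ge1\}$. Functions on $\Omega$ are extended by zero to $\Z^2$, and $\ip fg=\sum_j f(j)g(j)$. For $j\in\Omega$ set
\[
Hf(j)=\sum_sw_sf(j+s),\qquad D=1-H .
\]
For real $f\in\ell^2(\Omega)$ we have
\begin{equation}\label{energy}
\ip f{Df}=\tfrac12\sum_sw_s\,\|f-f(\cdot+s)\|_{\ell^2(\Z^2)}^2 .
\end{equation}
In particular $D$ is injective on $\ell^2$. Let $\delta$ be the indicator of $(1,1)$, and let $\ell(f)=\sum_j f(j)\alpha^{j_1-1}\beta^{j_2-1}$. For $t=1/(1+\ep)$ with $\operatorname{Re}\ep>0$,
\begin{equation}\label{res}
tQ(\alpha,\beta;t)=\ell\big((\ep+D)^{-1}\delta\big).
\end{equation}
We write $\cH_s$ for the space of $f$ with $(1+|j|)^sf\in\ell^2(\Omega)$, always with $s\ge4$.

\subsection{Approximate eigenfunctions}
For $k=(k_1,k_2)$ let $\sigma(k)=1-S(e^{ik_1},e^{ik_2})$. This function has a nondegenerate minimum at $0$.

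The Laurent polynomial $S(z,1)-1$ has a double zero at $z=1$ and no other zero on the unit circle. So, for $k$ in a small disc $U$ about $0$, we can factor
\begin{equation}\label{factor}
S(z,e^{ik_2})-S(e^{ik_1},e^{ik_2})=C_k\,(z+z^{-1}-2\cos k_1)\,p_k(z)\,p_k(z^{-1}).
\end{equation}
Here $p_k$ is a real polynomial of degree $m-1$, analytic in $k$, with $p_k(0)=1$ and no zero in $|z|\le1$. Define $\phi_k(j)=0$ for $j\le0$ and
\[
\hat\phi_k(z)=\sum_{j\ge1}\phi_k(j)z^j=\frac{z}{(1-2z\cos k_1+z^2)\,p_k(z)} .
\]
For $j\ge1$ put
\[
\phi_k^a(j)=\tfrac12\big(\phi_k(j+a)+\phi_k(j-a)\big)-\cos(ak_1)\,\phi_k(j).
\]
This is the coefficient of $z^j$ in $(c_a(z)-\cos ak_1)\hat\phi_k(z)$. The quadratic factor of the denominator cancels, so $\phi_k^a$ decays exponentially, uniformly for complex $k$ near $0$. The product of \eqref{factor} with $\hat\phi_k$ has no positive power of $z$, which means that
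\begin{equation}\label{half}
\sum_{a,b}w_{ab}\cos(bk_2)\,\phi_k^a=0 .
\end{equation}

Define $q_k$, $\chi_k$ and $\chi_k^b$ in the same way in the vertical direction. Let $\psi_k(j)=\phi_k(j_1)\chi_k(j_2)$ on $\Omega$. Expanding $H\psi_k$, and using \eqref{half} and its vertical analogue, gives
\begin{equation}\label{defect}
D\psi_k=\sigma(k)\psi_k+\rho_k,\qquad
\rho_k(j)=-\sum_{a,b\ge1}w_{ab}\,\phi_k^a(j_1)\chi_k^b(j_2).
\end{equation}
Thus the defect $\rho_k$ decays exponentially away from the corner. We omit the subscript $k$ when $k=0$.

Let $\pi_k(r)$, for $r\in\Z_{\ge0}^2$, be the Taylor coefficients of $1/(p_k(z)q_k(z'))$. They and all their $k$-derivatives decay exponentially in $r$, and
\begin{equation}\label{sine}
\sin k_1\sin k_2\;\psi_k(j)=\sum_{r_1<j_1,\ r_2<j_2}\pi_k(r)\,\sin\big((j_1-r_1)k_1\big)\sin\big((j_2-r_2)k_2\big).
\end{equation}
Each $k$-derivative of $\psi_k(j)$ of order $i$ is $O(|j|^{i+2})$. Hence $k\mapsto\ip{\psi_k}{\cdot}$ takes values in the dual of $\cH_s$, and has any prescribed finite smoothness once $s$ is large.

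Finally, we record that
\begin{equation}\label{lower}
\phi(j)\ge j/p(1)>0\qquad(j\ge1).
\end{equation}
Indeed, $\phi(j)-j/p(1)$ is bounded for $j>-m$ and nonnegative for $j\le0$. By \eqref{half} it is harmonic on $j\ge1$ for the horizontal component of the walk. That walk is recurrent, so optional stopping gives \eqref{lower}.

\subsection{The resolvent near the edge of the spectrum}
Let $d\mu=\sin^2k_1\sin^2k_2\,dk$. Fix a smooth function $\theta\ge0$, compactly supported in $U$ and equal to $1$ near $0$. For $g$ supported in $U$ put
\[
\Theta_gf=\int g(k)\ip{\psi_k}f\,\psi_k\,d\mu(k),\qquad \Theta=\Theta_\theta .
\]
Write $\tilde f(k)=\sum_{j_1,j_2\ge1}f(j)\sin j_1k_1\sin j_2k_2$. Let $f_r$ be the restriction of $f(\cdot+r)$ to $j_1,j_2\ge1$. By \eqref{sine},
\begin{equation}\label{transform}
\sin k_1\sin k_2\,\ip{\psi_k}f=\sum_r\pi_k(r)\tilde f_r(k).
\end{equation}
So $f\mapsto\ip{\psi_k}f$ is bounded from $\ell^2$ to $L^2(U,\mu)$.

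\begin{lemma}\label{gap}
If $g$ is smooth and compactly supported in $U$, then $\Theta_g$ is bounded on every $\cH_s$. The operator $D+\Theta$ is invertible on every $\cH_s$.
\end{lemma}

\begin{proof}
By \eqref{sine}, the $(j,j')$ entry of $\Theta_g$ is a sum, over $r$ and $r'$, of Fourier coefficients of $g(k)\pi_k(r)\pi_k(r')$. The frequencies have modulus at least $|j-j'|-|r|-|r'|$. Thus the entry is $O((1+|j-j'|)^{-N})$ for every $N$, which proves the first claim.

Jaffard's theorem~\cite{Jaf} states that if an invertible operator on $\ell^2(\Z^2)$ satisfies such a bound with some $N>2$, then so does its inverse. Extending $D+\Theta$ by the identity off $\Omega$, it remains to prove invertibility on $\ell^2(\Omega)$.

Both $D$ and $\Theta$ are nonnegative. If $D+\Theta$ is not invertible, there is a sequence of real unit vectors $f$ with $\ip f{Df}\to0$ and $\ip f{\Theta f}\to0$. By \eqref{energy}, $\|f-f(\cdot+r)\|\to0$ for each $r\in\Lambda$. Taking $r=(-2R,0)$ and $r=(0,-2R)$ shows that the mass of $f$ within distance $R$ of the axes tends to $0$.

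Let $\hat f(k)=\sum f(j)e^{ij\cdot k}$. Then $\int\sigma|\hat f|^2\to0$, the integral being over the torus. On $U$ we have $|e^{ir\cdot k}-1|^2\le C_r\sigma(k)$. Together with the previous paragraph, this gives $\tilde f_r-\tilde f\to0$ in $L^2(U)$ for every $r$. By \eqref{transform} and dominated convergence,
\[
\ip f{\Theta f}=\int\frac{\theta\,\tilde f^{\,2}}{p_k(1)^2q_k(1)^2}\,dk+o(1).
\]
On the torus, $\int\tilde f^{\,2}=\pi^2$ and $\int\sigma\tilde f^{\,2}\to0$. The only zeros of $\sigma$ are $0$ and, in the even case, $(\pi,\pi)$. In that case $\tilde f$ has period $(\pi,\pi)$. So at least half of the mass of $\tilde f^{\,2}$ concentrates at $0$, which contradicts $\ip f{\Theta f}\to0$.
\end{proof}

For $\ep=0$ or $\operatorname{Re}\ep>0$, define
\[
\Pi_\ep=1+\Theta_{\theta/(\ep+\sigma)},\qquad
K_\ep f=\int\frac{\theta(k)\ip{\psi_k}f}{\ep+\sigma(k)}\,\rho_k\,d\mu(k),\qquad
M_\ep=\ep+D+\Theta+K_\ep .
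\]
Equation~\eqref{defect} gives
\begin{equation}\label{param}
(\ep+D)\Pi_\ep=M_\ep .
\end{equation}

\begin{lemma}\label{harm}
The operator $M_0$ is invertible on $\cH_s$. For $f\in\cH_s$, the function $Gf:=\Pi_0M_0^{-1}f$ is the unique solution $g\in\ell^2$ of $Dg=f$, and $\ip f{Gf}>0$ if $f$ is real and nonzero. The function
\[
h=\psi-G\rho
\]
satisfies $Dh=0$ and is strictly positive on $\Omega$.
\end{lemma}

\begin{proof}
Since $1/\sigma\in L^2(U,\mu)$, the operator $\Pi_0$ maps $\cH_s$ into $\ell^2$. The operator $K_0$ is a norm-convergent integral of rank-one operators, so it is compact. By Lemma~\ref{gap} and the Fredholm alternative, it suffices to show that $M_0$ is injective.

Let $M_0f=0$, with $f$ real. Then $D\Pi_0f=0$, so $\Pi_0f=0$. But $\ip f{\Pi_0f}\ge\|f\|^2$, so $f=0$. The claims about $G$ follow from \eqref{param} and \eqref{energy}.

By \eqref{defect}, $Dh=0$. By \eqref{lower} and its vertical analogue, $h>0$ outside a finite set. A negative minimum of $h$ would propagate along steps until it left $\Omega$, which is impossible. So $h\ge0$. From any point, steps with nonnegative coordinates lead arbitrarily far away, to a point where $h>0$. Harmonicity then gives $h>0$ everywhere.
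\end{proof}

From now on $\ep\to0$ in the sector $|\arg\ep|\le\pi/4$, and $L=\log\ep$. Since $M_\ep\to M_0$ in norm, for small $\ep$ we have
\begin{equation}\label{inverse}
(\ep+D)^{-1}=\Pi_\ep M_\ep^{-1}\quad\text{on }\cH_s .
\end{equation}

\subsection{Powers of the logarithm}

\begin{lemma}\label{integral}
Let $a$ be a $C^{2N}$ function with values in a Banach space and compact support in $U$. Then
\[
\int\frac{a(k)\,dk}{\ep+\sigma(k)}=\sum_{i<N}(b_i+b_i'L)\,\ep^i+O(|\ep^NL|).
\]
Suppose that $a(k)=\varpi(k)a_0+O(|k|^{2r+1})$, where $\varpi\ge0$ is a nonzero homogeneous polynomial of degree $2r<2N$. Then $b_i'=0$ for $i<r$, and $b_r'=c(\varpi)a_0$ with a nonzero scalar $c(\varpi)$.
\end{lemma}

\begin{proof}
We may take $U$ inside a Morse chart for $\sigma$. In polar coordinates the integral becomes $\int_0^\infty A(u)(\ep+u)^{-1}du$, where $A$ is bounded and compactly supported. Terms of odd degree average to zero, so $A(u)=\sum_{i<N}A_iu^i+O(u^N)$. Under the second hypothesis, $A_i=0$ for $i<r$, and $A_r$ is a positive multiple of $a_0$.

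The integral $\int_0^1u^i(\ep+u)^{-1}du$ equals $-(-\ep)^iL$ plus a function analytic at $0$. For the remainder, use
\[
\frac1{\ep+u}=\sum_{i<N}\frac{(-\ep)^i}{u^{i+1}}+\frac{(-\ep)^N}{u^N(\ep+u)} .\qedhere
\]
\end{proof}

\begin{thm}\label{criterion}
Suppose that $\rho_k=\sigma(k)^\nu\tilde\rho_k$ for an integer $\nu\ge0$, where $k\mapsto\tilde\rho_k$ is smooth with values in every $\cH_s$. Suppose also that
\[
\kappa:=\ip h{\tilde\rho_0}\ne0 .
\]
Then, for every $(\alpha,\beta)\in[0,1]^2$, the function $tQ(\alpha,\beta;t)$ has an asymptotic expansion in $\C[L][[\ep]]$ in which every positive power of $L$ occurs. Consequently $Q(\alpha,\beta;t)$ is not D-finite.
\end{thm}

\begin{proof}
All operator expansions below hold to any prescribed order once $s$ is large enough. The resulting scalar expansions are unique, so they do not depend on $s$.

\emph{The operator $M_\ep$.} Lemma~\ref{integral} gives $M_\ep\sim M'+LM''$, where $M'$ and $M''$ are power series in $\ep$ with
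\[
M'=M_0+O(\ep),\qquad M''=c_1\ep^{2+\nu}\,\tilde\rho_0\,\ip\psi\cdot+O(\ep^{3+\nu}),\qquad c_1\ne0 .
\]
When $\nu=0$ we have $c_1=c$, where $c:=c(k_1^2k_2^2)$. Therefore
\begin{equation}\label{neumann}
M_\ep^{-1}\sim\sum_{i\ge0}L^i\,(-M'^{-1}M'')^iM'^{-1}.
\end{equation}

Let $f$ and $f'$ be finitely supported. The coefficient of $L$ in the expansion of $\ip{f'}{\Pi_\ep\,\cdot}$ starts with $c\,\ep^2\ip{f'}\psi\ip\psi\cdot$. By \eqref{inverse} and \eqref{neumann}, the coefficient of $\ep^2L$ in $\ip{f'}{(\ep+D)^{-1}f}$ is therefore
\[
c\,\ip{f'}{\psi-G\rho}\ip\psi{M_0^{-1}f}=c\,\ip{f'}h\ip\psi{M_0^{-1}f}.
\]
This also holds for $\nu\ge1$, where $\rho=0$. The resolvent is symmetric in $f$ and $f'$. Hence there is a constant $\gamma$ such that
\begin{equation}\label{gamma}
\ip\psi{M_0^{-1}f}=\gamma\ip hf\qquad(f\in\cH_s).
\end{equation}
We have $\gamma\neq0$ because $M_0^{-1}$ is onto.

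\emph{The functional $\ell\Pi_\ep$.} For $\alpha,\beta<1$,
\[
\ell(\Pi_\ep f)=\ell(f)+\int\frac{\theta(k)\,\omega(k)\ip{\psi_k}f}{\ep+\sigma(k)}\,dk,\qquad
\omega(k)=\sin^2k_1\sin^2k_2\;\ell(\psi_k).
\]
If $\Lambda=\Z^2$, then
\[
\omega(k)=\frac{\sin^2k_1}{(1-2\alpha\cos k_1+\alpha^2)\,p_k(\alpha)}\cdot
\frac{\sin^2k_2}{(1-2\beta\cos k_2+\beta^2)\,q_k(\beta)} .
\]
In the even case, $\omega$ is the mean of this expression at $(\alpha,\beta)$ and at $(-\alpha,-\beta)$. Since $\sin^2k_1\le1-2\alpha\cos k_1+\alpha^2$, dominated convergence extends the formula to $\alpha=1$ or $\beta=1$.

In all cases $\omega$ is analytic at $0$. Its lowest term is a positive multiple of the product of the $k_i^2$ over the coordinates whose weight is less than $1$. Let $r\in\{0,1,2\}$ be the number of these coordinates. Lemma~\ref{integral} gives
\[
\ell\Pi_\ep\sim\Pi'+L\Pi'',\qquad \Pi''=c_2\,\ep^r\ip\psi\cdot+O(\ep^{r+1}),\qquad c_2\ne0 .
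\]
If $r=2$, then $c_2=c\,\ell(\psi)$ and $\Pi'=\ell\Pi_0+O(\ep)$.

\emph{The coefficient of $L^i$.} For $i\ge1$, the coefficient of $L^i$ in the expansion of \eqref{res} is
\[
\Pi''(-M'^{-1}M'')^{i-1}M'^{-1}\delta+\Pi'(-M'^{-1}M'')^iM'^{-1}\delta .
\]
By \eqref{gamma}, the first term starts with
\[
c_2\,\gamma\,h(1,1)\,(-c_1\gamma\kappa)^{i-1}\,\ep^{\,r+(i-1)(2+\nu)},
\]
which is nonzero. The second term is $O(\ep^{i(2+\nu)})$, so it is of higher order unless $r=2$ and $\nu=0$. In that case the two leading terms add up to
\[
c\,\gamma\,h(1,1)\,(-c\gamma\kappa)^{i-1}\big(\ell(\psi)-\ell(G\rho)\big)\ep^{2i}.
\]
The factor in large parentheses is $\ell(h)>0$. So every positive power of $L$ occurs.

\emph{No differential equation.} Suppose that \eqref{res} is annihilated by a differential operator with polynomial coefficients. After multiplying by a power of $\ep$, we can write the operator as $\sum_{i\ge0}\ep^iI_i(\ep\,d/d\ep)$, with polynomials $I_i$ and $I_0\ne0$. An expansion that holds in a sector can be differentiated termwise. So the expansion $\sum_iP_i(L)\ep^i$ of \eqref{res} satisfies
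\[
I_0(i+\partial_L)P_i=-\sum_{i'<i}I_{i-i'}(i'+\partial_L)P_{i'} .
\]
Thus $\deg P_i$ exceeds the earlier degrees by at most the multiplicity of $i$ as a root of $I_0$. All degrees are then at most $\deg I_0$, a contradiction.
\end{proof}

\subsection{Steps of length at most two}
Assume (a), and that the model is not Hadamard. Then $m=n=2$, so $p_k(z)=1-x_kz$ and $q_k(z)=1-y_kz$. Since $S(z,1)>1$ for positive $z\neq1$, we have $x_0=-\xi$ with $0<\xi<1$. Likewise $y_0=-\eta$ with $0<\eta<1$. Put
\[
X=2\cos k_1,\quad X'=x_k+1/x_k,\quad Y=2\cos k_2,\quad Y'=y_k+1/y_k .
\]

By partial fractions, for all $j\ge-1$ the value $\phi_k(j)$ is $x_k^j/(X'-X)$ plus a solution of the recurrence $u(j+1)+u(j-1)=Xu(j)$. The same holds for $\chi_k$. Hence
\begin{equation}\label{rank1}
\rho_k(j)=\frac{\Delta(k)}{(X'-X)(Y'-Y)}\,x_k^{j_1}y_k^{j_2},\qquad
\Delta(k)=S(e^{ik_1},e^{ik_2})-S(x_k,y_k).
\end{equation}

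\begin{lemma}
For some $\nu\in\{0,1\}$, the function $\Delta/\sigma^\nu$ is analytic and nonzero at $k=0$.
\end{lemma}

\begin{proof}
Write $S=P(x+1/x,y+1/y)$, and let $C(E)$ be the $3\times3$ matrix of coefficients of $P-E$. Take $E=1-\sigma(k)$. Evaluate the bilinear form $C(E)$ on the vectors $(1,X,X^2)$, $(1,X',X'^2)$, $(0,0,1)$ and on their analogues in $Y$. Since $P-E$ vanishes at $(X,Y)$, $(X',Y)$ and $(X,Y')$, the resulting matrix is
\[
\begin{pmatrix}0&0&V\\0&-\Delta&*\\W&*&*\end{pmatrix}.
\]
Here $V$ and $W$ are the leading coefficients of $P(X,\cdot)$ and $P(\cdot,Y)$, which are positive near $k=0$. Taking determinants gives
\[
VW\Delta=(X'-X)(Y'-Y)\det C(E).
\]
Now $\det C(E)$ is affine in $E$, so it suffices to show that it is not identically zero.

Suppose that it is. Then the lower right $2\times2$ block of $C$ is singular. So $P=P(0,0)+u(X)+v(Y)+f(X)g(Y)$, where $u,v,f,g$ have no constant term. If $fg=0$, the model is Hadamard. Otherwise $\det C$ is, up to sign, the product of the $2\times2$ determinants of the pairs $(u,f)$ and $(v,g)$. Then $u$ is a multiple of $f$, or $v$ is a multiple of $g$, and the model is again Hadamard.
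\end{proof}

It follows that $\tilde\rho_0$ is a nonzero multiple of $e(j)=(-\xi)^{j_1}(-\eta)^{j_2}$. The next lemma completes the proof of (a).

\begin{lemma}
We have $\ip he\ne0$.
\end{lemma}

\begin{proof}
In the even case, $e>0$ on $\Omega$ and the claim is clear. Let $\Lambda=\Z^2$, and put $\Delta=\Delta(0)$ and $\bar e=e/\|e\|$. We have
\[
\ip\psi e=\hat\phi(-\xi)\hat\chi(-\eta)=\frac{\xi\eta}{(1+\xi)^2(1+\eta)^2(1-\xi^2)(1-\eta^2)},\qquad
\|e\|^2=\frac{\xi^2\eta^2}{(1-\xi^2)(1-\eta^2)} .
\]
By \eqref{rank1}, $\rho=\xi\eta\,\Delta\,e/((1+\xi)^2(1+\eta)^2)$. Therefore
\begin{equation}\label{bracket}
\ip he=\ip\psi e\,\big(1-\xi^2\eta^2\Delta\,\ip{\bar e}{G\bar e}\big).
\end{equation}

Put $u_a=\xi^2(c_a(-\xi)-1)$ and $v_b=\eta^2(c_b(-\eta)-1)$. Then $u_0=0$, $u_1<0$ and $u_2=(1-\xi^2)^2/2$, and similarly for $v$. The equations $S(-\xi,1)=S(1,-\eta)=1$ say that $\sum w_{ab}u_a=\sum w_{ab}v_b=0$. Let $w^*>0$ be the total weight of the steps with a coordinate $\pm2$. Then
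\begin{equation}\label{up}
\xi^2\eta^2\Delta=-\sum w_{ab}u_av_b=u_2v_2-\sum w_{ab}(u_2-u_a)(v_2-v_b)\le u_2v_2\,w^* ,
\end{equation}
because $(u_2-u_a)(v_2-v_b)$ is at least $u_2v_2$ when $a,b\le1$, and is zero otherwise.

Next let $s$ be a step with $s_1=2$. On the half-plane $j_1\ge1$, put $g=\sum_{i\ge0}\bar e(\cdot+is)$. Then $\|g\|\le1/(1-\xi^2)$, and $\ip{\bar e}f=\ip g{f-f(\cdot-s)}$ for $f\in\ell^2(\Omega)$. Hence, for real $f$,
\[
\tfrac12\|f-f(\cdot\pm s)\|^2\ge u_2\ip{\bar e}f^2 .
\]
The same bound holds with $v_2$ in place of $u_2$ when $s_2=2$. By \eqref{energy},
\[
\ip f{Df}\ge w^*\min(u_2,v_2)\ip{\bar e}f^2 .
\]
Taking $f=G\bar e$ gives $\ip{\bar e}{G\bar e}\le1/(w^*\min(u_2,v_2))$. Combined with \eqref{up}, this yields
\[
\xi^2\eta^2\Delta\,\ip{\bar e}{G\bar e}\le\max(u_2,v_2)<\tfrac12 .
\]
So \eqref{bracket} is nonzero.
\end{proof}

\subsection{Long steps}
For (b) and (c) we take $\nu=0$, so that
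\begin{equation}\label{kappa}
\kappa=\ip\psi\rho-\ip\rho{G\rho}.
\end{equation}
By Lemma~\ref{harm}, it suffices to show that $\ip\psi\rho\le0$, and that $\rho=0$ only for Hadamard models.

\emph{Case (b).} Here $\phi=\chi$. Write $w_{ab}=\sum_if_i(a)f_i(b)$ for $a,b\ge1$, with $f_i$ real, and set $\Phi_i=\sum_af_i(a)\phi^a$. Then
\[
\rho(j)=-\sum_i\Phi_i(j_1)\Phi_i(j_2).
\]
If $\Lambda=\Z^2$, then $\ip\psi\rho=-\sum_i\ip\phi{\Phi_i}^2$. In the even case, $\ip\psi\rho$ is the mean of this quantity and of the same quantity with $(-1)^j\phi(j)$ in place of $\phi(j)$. Either way $\ip\psi\rho\le0$.

Suppose that $\rho=0$. Its values on the diagonal show that every $\Phi_i$ vanishes. Put $F_i=\sum_af_i(a)(c_a-1)$. Then $F_i\hat\phi$ has no positive power of $z$, so $F_i$ is divisible by $(1-z)^2p(z)$. By symmetry it is also divisible by $p(1/z)$. Since it has degree at most $m$, it is a constant multiple of $F(z)=S(z,1)-1$. Thus $S=1+F(x)+F(y)+\lambda F(x)F(y)$ for some constant $\lambda$, and the model is Hadamard.

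\emph{Case (c).} Here $\rho(j)=-w_{11}\phi^1(j_1)\chi^1(j_2)$. The differences $d_j=\phi(j+1)-\phi(j)$ converge exponentially fast to $d=1/p(1)$. Summation by parts and \eqref{lower} give
\[
2\ip\phi{\phi^1}=-\sum_{j\ge0}d_j(d_j-d)=-\sum_{j\ge0}(d_j-d)^2-d\lim_{j\to\infty}\big(\phi(j)-dj\big)\le0 .
\]
Likewise $\ip\chi{\chi^1}\le0$, so $\ip\psi\rho\le0$.

For $j\geq1$, the number $2\phi^1(j)$ is the coefficient of $z^j$ in $1/p(z)$. Hence $\rho=0$ forces $w_{11}=0$, $m=1$ or $n=1$. In each case the model is Hadamard. This proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{king}}\label{sec3}

\subsection{The orbit}
With $X=x+1/x$ and $Y=y+1/y$, the inventory is $S=X^2+XY+Y^2-4$. A move in the orbit can invert a coordinate, or replace $X$ by $-X-Y$, or replace $Y$ by $-X-Y$. Let $x_1,x_2,x_3$ be such that $x_i+1/x_i$ equals $X$, $Y$ and $-X-Y$ respectively. The orbit consists of the $24$ pairs $(x_i^{\pm1},x_j^{\pm1})$ with $i\ne j$.

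The model is not Hadamard, so the assertions about $Q(0,0;t)$ and $Q(1,1;t)$ follow from Theorem~\ref{main}(a).

An algebraic differential equation over $\C(x,t)$ specializes to a nontrivial one for all but finitely many $t$. It therefore suffices to fix a large real $E=1/t$ and to prove that $A(x)=txQ(x,0;t)$ is not differentially algebraic.

\subsection{A reflection formula}
For large $E$, the series $txyQ(x,y;t)$ converges for $|x|,|y|\le2$, and $A=O(1/E)$ there. Remove the steps that leave the quadrant, and use the diagonal symmetry of the model. This gives
\[
(E-S)\,txyQ=xy-\frac{A(y)}x-\frac{A(x)}y-B(x)-B(y),
\]
where $B$ is analytic in $|x|<2$.

Let $X_1,X_2,X_3$ be the roots of $X^3-(E+4)X=v$, viewed as functions of $v$. Any two of them satisfy $X_i^2+X_iX_j+X_j^2-4=E$. We choose the base point at which $X_1=2.1$, $X_2\sim\sqrt E$ and $X_3\sim-\sqrt E$. From now on $x_i$ denotes the root of $x+1/x=X_i$ in the unit disc, and $z_i=1/x_i$.

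The right side of the functional equation vanishes at the four points $(x_1,x_2)$, $(x_1,x_3)$, $(z_1,x_2)$ and $(z_1,x_3)$. Taking the alternating sum eliminates $B$ and leaves
\[
(z_2-z_3)\big(A(x_1)-A(z_1)\big)=(x_1-z_1)\big(x_2-x_3+A(x_2)-A(x_3)\big).
\]
Put $F(x)=A(x)+x+1/(2x)$ and $F_i=F(x_i)$. The identity becomes
\begin{equation}\label{flip}
F(z_1)=F_1+(z_1-x_1)\frac{F_2-F_3}{z_2-z_3}.
\end{equation}

\subsection{Two transvections}
Let $\mathbb F=\C(x_1,x_2,x_3)$, with the derivation $d/dv$. Let $\mathbb K$ be the differential field generated over $\mathbb F$ by the germs $F_1,F_2,F_3$. Three loops in the $v$-plane act on $\mathbb K$, by analytic continuation, as differential automorphisms.

In the first loop, $X_1$ circles $2$. It induces an involution $s_1$ that inverts $x_1$, replaces $F_1$ by the right side of \eqref{flip}, and fixes $x_2,x_3,F_2,F_3$.

In the second loop, $X_1$ increases along the real axis until it nearly meets $X_2$ at $\sqrt{(E+4)/3}$. The variable $v$ then circles the critical value and returns. No root meets $[-2,2]$ along the way, so this loop exchanges $(x_1,F_1)$ and $(x_2,F_2)$.

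The third loop first takes $X_1$ to $-2.1$ through the upper half-plane, and then does the same on the negative axis. It induces the exchange $\pi$ of the indices $1$ and $3$.

Let $s_2$ be the conjugate of $s_1$ by the second loop. For $i=1,2$ put
\[
d_i=z_i-z_3,\qquad d_i'=x_i-z_3,\qquad g_i=\frac1{d_i'}-\frac1{d_i},
\]
and define
\[
a=\frac{F_1-F_3}{d_1},\qquad b=\frac{F_2-F_3}{d_2},\qquad J=d_1d_2(a+b).
\]
By \eqref{flip}, both $s_1$ and $s_2$ fix $J$. Also $s_1b=b$ and $s_2a=a$. We compute successively
\[
s_2b=b+\frac{g_2J}{d_1},\quad s_1s_2b=b+\frac{g_2J}{d_1'},\quad
s_2s_1s_2b=b-g_1g_2J,\quad (s_1s_2)^2b=b+g_1g_2J .
\]
So $\tau=(s_1s_2)^2$ fixes $\mathbb F$ and $J$, and sends $a$ to $a-g_1g_2J$.

Direct substitution gives $\tilde J:=\pi J=2d_1^2a-J$. Set $\tilde\tau=\pi\tau\pi$, $\lambda=-2d_1^2g_1g_2$ and $\tilde\lambda=\pi\lambda$. Both $\tau$ and $\tilde\tau$ fix $\mathbb F$, and
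\begin{equation}\label{trans}
\tau(J,\tilde J)=(J,\ \tilde J+\lambda J),\qquad
\tilde\tau(J,\tilde J)=(J+\tilde\lambda\tilde J,\ \tilde J).
\end{equation}

We need two further facts. First, \emph{$\lambda\tilde\lambda$ is not constant}. It is not identically zero, but it tends to $0$ as $X_1\to2$, because $g_1\to0$ while all its other factors remain finite. Second, \emph{$J\ne0$}. Otherwise $\tilde J=0$, so $a=0$ and $F_1=F_3$. But $F_1=O(1)$, whereas $F_3\sim-\sqrt E/2$.

\subsection{Differential transcendence}
If $A$ is differentially algebraic, then so is $\tilde J$. Suppose that $\tilde J$ satisfies an algebraic differential equation of order $N$ over $\mathbb F$. Let $R=\mathbb F[u]/(u^{N+1})$, and write $[f]=\sum_{i\le N}f^{(i)}u^i/i!$ for the jet of $f$. The equation reads $\Phi([\tilde J])=0$, for a nonzero polynomial $\Phi$ in the $N+1$ coefficients.

Consider the ideal of all polynomial relations over $\mathbb F$ among the coefficients of $[J]$ and $[\tilde J]$. Its stabilizer among the $\mathbb F$-linear substitutions is an algebraic group. By \eqref{trans}, this group contains the unipotent elements $1+[\lambda]E_{21}$ and $1+[\tilde\lambda]E_{12}$, where the $E_{ij}$ are the $2\times2$ matrix units.

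Its Lie algebra therefore contains $[\lambda]E_{21}$ and $[\tilde\lambda]E_{12}$. Taking brackets, it contains $[\lambda][\lambda\tilde\lambda]^iE_{21}$ for every $i\ge0$. Since $(\lambda\tilde\lambda)'\ne0$, the powers of $[\lambda\tilde\lambda]$ span $R$ over $\mathbb F$. Since $[\lambda]$ is a unit, the Lie algebra contains $R\,E_{21}$.

Exponentiating gives $\Phi([\tilde J]+r[J])=0$ for every $r\in R$. This is a polynomial identity in the coefficients of $r$, so it also holds for $r\in\mathbb K[u]/(u^{N+1})$. As $J\ne0$, the jet $[J]$ is a unit of that ring. Hence $\Phi=0$, a contradiction. \qed

\section{General observations and future work}
The counterexample is not isolated. For each integer $p\ge3$, take the inventory $X^2+2\cos(\pi/p)XY+Y^2$. The two involutions of the $(X,Y)$-plane generate a dihedral group of order $2p$, so the orbit has size $8p$. By Theorem~\ref{main}(a), none of these models is D-finite.

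There is also an unweighted reflectable counterexample in every dimension $d\ge3$. Multiply the inventory $S$ of Theorem~\ref{king} by $\prod_{i=3}^d(x_i+1/x_i)$. The orbit remains finite. The number of excursions of length $2N$ is the planar number times the $(d-2)$nd power of the $N$th Catalan number. If the new model were D-finite, then $Q(0,0;t)+Q(0,0;-t)$ would be D-finite too. But $S\ge-4$ on the torus, so $Q(0,0;-t)$ is analytic at $t=1/8$. The sum therefore still contains every power of the logarithm.

We have not classified all reflectable quadrant models. We conjecture that Theorem~\ref{main} holds without conditions (a)--(c). Outside these classes the two terms of \eqref{kappa} may cancel, and the obstruction would then have to be found at higher order in $k$. Central weights larger than $1$ also remain to be treated, since the dominant singularity is then no longer the one studied here. For general large steps, any correct criterion for D-finiteness must involve more than the finiteness of the orbit.

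\end{document}
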